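# Action representability forces Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an operadic variety, with any number of operations of any arities, is action representable if and only if it is locally algebraically cartesian closed (LACC), if and only if it is the variety of Lie algebras for a symmetric tensor product on a module category. The tensor product need not have a unit. In any variety of Ω-groups, either condition forces the commutator operad to be of this form. Over a field, with no unary and finitely many binary operations, only Lie algebras and vector spaces remain. This proves a conjecture of Mancini and gives computer-free proofs of the known characterisations of Lie algebras. The conclusion fails for countably many multiplications. We also construct a semi-abelian variety that is LACC but not action representable, which answers a question of García-Martínez, Tsishyn, Van der Linden and Vienne.

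## 1. Introduction

Actions on a group $X$ are classified by $\operatorname{Aut}X$, and actions on a Lie algebra $X$ by $\operatorname{Der}X$. We determine which other kinds of algebra behave in this way.

Let $\mathcal V$ be a *variety of Ω-groups* [H]: a finitary variety with a group operation $+$, not necessarily commutative, in which $\{0\}$ is always a subalgebra. A *point* over $B$ is a split epimorphism onto $B$ with a chosen section. Points over $B$ form a category $\mathrm{Pt}(B)$. Let $\mathrm{Act}(B,X)$ be the set of isomorphism classes of points over $B$ with kernel $X$. Let $\mathrm{Rep}(B,X)$ be the subset of those that are abelian group objects in $\mathrm{Pt}(B)$. We study three conditions.

- **(AR)** *Action representability* [BJK]: every functor $\mathrm{Act}(-,X)$ is representable.
- **(RR)** *Representable representations* [GTVV]: $\mathrm{Rep}(-,X)$ is representable for every abelian object $X$.
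- **(LACC)** [G2]: every pullback functor $\mathrm{Pt}(B)\to\mathrm{Pt}(B')$ has a right adjoint.

A *linear variety* over a commutative ring $k$ is a variety of $k$-modules with multilinear operations of positive arities. It is *operadic* if it is defined by multilinear identities. It is *homogeneous* if the multihomogeneous components of its identities are identities. Operadic varieties are homogeneous, and so are all linear varieties over an infinite field.

### Previous results

For one multiplication over an infinite field of characteristic $\ne2$, Lie algebras are the only non-abelian variety satisfying (LACC) [GV], and the only one satisfying (AR) or (RR) [GTVV]. Both proofs use a computer to show that a large polynomial system is inconsistent. The paper [GV] also excludes a single operation of higher arity.

Section 6 of [GTVV] raises three problems:

1. Find a less computational proof.
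2. Decide whether several multiplications give new action representable varieties.
3. Decide whether (LACC) implies (AR), or (RR).

Mancini [M] studied the second problem for operadic varieties with $p$ commutative and $q$ anticommutative independent multiplications, in characteristic $\neq2$. He showed that nothing new appears if $pq=0$, or if $(p,q)=(1,1)$ and the field is infinite. He conjectured the same for all $(p,q)$.

In the other direction, Lie algebras in a complete and cocomplete additive symmetric monoidal closed category satisfy (AR), by Gray [G1], and (LACC), by García-Martínez and Gray [GG].

### New results

Let $\mathcal A$ be the category of left modules over a ring. A *tensor structure* on $\mathcal A$ is a bifunctor $\boxtimes$ that preserves colimits in each variable, together with an associator $a$ and an involutive symmetry $c$ satisfying the pentagon and hexagon axioms. No unit object is required. A *Lie algebra in $\mathcal A$* is a module $A$ with a map $\beta\colon A\boxtimes A\to A$ such that
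$$\beta c=-\beta,\qquad \beta(\beta\boxtimes1)=\beta(1\boxtimes\beta)\,a\,(1-c\boxtimes1).$$
These objects form a variety $\mathrm{Lie}(\mathcal A)$.

Every variety of Ω-groups has a *commutator operad* $P$, consisting of commutator words modulo words of higher weight (§2). For a homogeneous linear variety it is the usual operad of multilinear operations.

**Theorem A.** *Let $\mathcal V$ be a variety of Ω-groups with commutator operad $P$.*

1. *If $\mathcal V$ satisfies (AR), (RR) or (LACC), then $P$ is the operad of Lie algebras for a canonical tensor structure on the category of abelian objects of $\mathcal V$.*
2. *If $\mathcal V$ is an operadic variety over a commutative ring, the three conditions are equivalent. They hold if and only if $\mathcal V$ is term equivalent to $\mathrm{Lie}(\mathcal A)$ for a tensor structure on some module category $\mathcal A$.*

Over a field, let $\mathsf{qLie}$ be the variety defined by $[x,y]=-[y,x]$ and the Jacobi identity. Let $\mathsf{qLie}'$ and $\mathsf{Lie}$ be its subvarieties defined by $[[x,y],[x,y]]=0$ and by $[x,x]=0$, respectively. The three coincide unless the characteristic is $2$.

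**Theorem B.** *Let $\mathcal V$ be a nonzero homogeneous linear variety over a field. Suppose that all its operations have arity at least $2$, and that only finitely many are binary. The following are equivalent:*

1. *$\mathcal V$ satisfies (AR);*
2. *$\mathcal V$ satisfies (LACC);*
3. *$\mathcal V$ is term equivalent to vector spaces, $\mathsf{Lie}$, $\mathsf{qLie}'$ or $\mathsf{qLie}$.*

*Moreover, (RR) holds if and only if $\mathcal V$ is term equivalent to vector spaces or to a variety between $\mathsf{Lie}$ and $\mathsf{qLie}$.*

This proves Mancini's conjecture and settles the first two problems. It also corrects the characteristic $2$ statements of [GV] and [GTVV], which omit the varieties strictly between $\mathsf{Lie}$ and $\mathsf{qLie}$.

**Theorem C.**

1. *Over every field there is an operadic variety with countably many binary multiplications that satisfies (AR) and (LACC), and is not equivalent to any variety listed in Theorem B.*
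2. *There is a variety of Ω-groups, hence a semi-abelian variety, that satisfies (LACC) but neither (RR) nor (AR).*

So the third problem has a positive answer for operadic varieties and a negative answer in general. We do not classify inhomogeneous linear varieties over finite fields, such as Boolean rings. For these, Corollary 5.3 determines the commutator operad.

The main argument has three steps. Each condition forces $P$ to decompose into right-normed bracketings. The rule for rewriting other bracketings is then an associator satisfying the pentagon and hexagon. Finally, in finite dimension the pentagon yields a Hopf algebra, and its integral, inserted in the hexagon, shows that there is only one multiplication.

## 2. The commutator operad

Write $\amalg$ for the coproduct, $F_n$ for the free algebra on $n$ generators, and $F=F_1$. Put $B\flat X=\ker(B\amalg X\to B)$. We use two standard facts.

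**(F1)** The kernel functor $\mathrm{Pt}(B)\to\mathcal V$ is monadic, with monad $B\flat-$ [BJ]. In this way $\mathrm{Pt}(B)$ is itself a variety of Ω-groups, whose $n$-ary terms are the elements of $B\flat F_n$.

**(F2)** Condition (LACC) holds if and only if all kernel functors preserve binary coproducts, if and only if all canonical maps $(B\flat X)\amalg(B\flat Y)\to B\flat(X\amalg Y)$ are isomorphisms. See [G2] and [GV, §1].

We also need the following known lemma.

**Lemma 2.1.** *If $X$ is abelian and $\mathrm{Act}(-,X)$ is representable, then $\mathrm{Act}(-,X)=\mathrm{Rep}(-,X)$. Hence (AR) implies (RR).*

*Proof.* Let $\pi\colon E\to B$ be a point with section $s$ and kernel $X$. Equip the first projection $E\times_BE\to E$ with either of the sections $e\mapsto(e,e)$ and $e\mapsto(e,s\pi e)$. The two resulting actions of $E$ on $X$ agree on $sB$. They also agree on $X$, since $X$ is abelian. As $sB$ and $X$ generate $E$, their classifying maps coincide.

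The isomorphism between the two points must be $(e,e')\mapsto(e,e'-e+s\pi e)$. So subtraction in the kernel extends to a morphism of points, and $E$ is an abelian group object. ∎

### Linearisation

Let $G$ be a functor from $\mathcal V$ to groups. Let $\epsilon_i$ be the endomorphism of $G(B_1\amalg\dots\amalg B_n)$ induced by killing $B_i$. The *cross effect* is
$$\mathrm{cr}_nG(B_1,\dots,B_n)=\bigcap_i\ker\epsilon_i .$$
The $\epsilon_i$ are commuting idempotents. Hence the composite of the maps $w\mapsto w-\epsilon_iw$ is a natural retraction, of sets, onto the cross effect. It follows that $\mathrm{cr}_n$ preserves surjections of functors. It also preserves kernels, so it is exact.

A *contraction at $i$* is the image of an element of $\mathrm{cr}_{n+1}G(B_1,\dots,B_i,B_i,\dots,B_n)$ under the map that folds the two copies of $B_i$. The contractions at $i$ form a normal subgroup, because the fold is a split epimorphism. Let $L_nG(B_1,\dots,B_n)$ be the quotient of the cross effect by these $n$ subgroups.

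This quotient is abelian. Indeed, the group commutator of $u$ and $v$ is a contraction, as one sees by writing $u$ and $v$ with different copies of $B_1$.

When $G$ is the underlying group functor, we write $L(B_1,\dots,B_n)$. In particular, $L(K)=K^{\rm ab}$ is the reflection of $K$ into abelian objects. Define
$$P(n)=L(F,\dots,F)\qquad(n\ge1).$$
Concretely, call a term a *commutator word* if it vanishes whenever one of its variables is $0$. Then $P(n)$ is the group of commutator words in $n$ variables, modulo those obtained from commutator words in $n+1$ variables by identifying two variables.

Substitution makes $P$ an operad in abelian groups. To check this, let $u,v,v'$ be commutator words. The expression
$$u(\dots,v+v',\dots)-u(\dots,v',\dots)-u(\dots,v,\dots)$$
is a contraction: rename one variable in $v'$ only. So substitution is biadditive modulo contractions. It sends contractions in either argument to contractions. The only case that is not immediate is $w(\dots,v,v,\dots)$, where we rename one variable in one copy of $v$. For this operad and its binary part, see [DHV] and the references there.

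Put $R=P(1)$ and $M=P(2)$. The abelian objects of $\mathcal V$ are the left modules over the ring $R=F^{\rm ab}$. For left $R$-modules define
$$P(V_1,\dots,V_n)=P(n)\otimes_{R^{\otimes n}}(V_1\otimes\dots\otimes V_n),\qquad V\boxtimes W=P(V,W).$$
These are again left $R$-modules.

In a linear variety, commutator words are spanned by the monomials that involve every variable. Such a monomial is a contraction if it repeats a variable. Thus $P(n)$ is spanned by multilinear monomials, and $P$ is $k$-linear. In the homogeneous case $P(n)$ is exactly the multilinear part of $F_n$. In the operadic case $\mathcal V$ is term equivalent to the variety of $P$-algebras.

**Lemma 2.2.** *For all algebras $K_i$, evaluation is an isomorphism $P(K_1^{\rm ab},\dots,K_n^{\rm ab})\to L(K_1,\dots,K_n)$.*

*Proof.* Fix all arguments of $L$ but one, obtaining a functor $\Lambda$ from $\mathcal V$ to abelian groups. Filtered colimits and reflexive coequalisers in a variety are computed on underlying sets. Cross effects of the underlying group functor are natural retracts of coproducts, so they preserve these colimits. Hence so does $\Lambda$, which is obtained from them by taking cokernels.

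We have $\Lambda(0)=0$, and so
$$\Lambda(K\amalg K')=\Lambda K\oplus\Lambda K'\oplus\mathrm{cr}_2\Lambda(K,K').$$
By exactness, the last summand is the image of the cross effect in the $n+1$ arguments $K,K',\dots$. Its elements are contractions: map $K$ and $K'$ into two separate copies of $K\amalg K'$ and fold. So this summand vanishes.

Therefore $\Lambda$ preserves all colimits and has a right adjoint. That adjoint preserves products, so it takes values in abelian objects. The Eilenberg–Watts theorem now gives $\Lambda K=\Lambda(K^{\rm ab})=\Lambda F\otimes_RK^{\rm ab}$. Apply this in each argument. ∎

Let $P_B$ be the commutator operad of the variety $\mathrm{Pt}(B)$. It is functorial in $B$, and $P_0=P$.

**Lemma 2.3.** *For the functor $G(B)=P_B(n)$, we have $L_mG(F,\dots,F)=P(m+n)$.*

*Proof.* The group $P_B(n)$ consists of the elements of $B\amalg F_n$ that vanish when any of the $n$ variables is $0$, modulo contractions in these variables. By exactness, $\mathrm{cr}_mG(F,\dots,F)$ is the group of commutator words in $m+n$ variables, modulo contractions in the last $n$. The same description of $\mathrm{cr}_{m+1}G$ shows that passing to $L_mG$ divides out the contractions in the first $m$. ∎

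Finally, put $\mathcal U(B)=P_B(1)$. The abelian objects of $\mathrm{Pt}(B)$ are the $\mathcal U(B)$-modules, and pullback corresponds to restriction of scalars. The maps $0\to B\to0$ give a natural decomposition
$$\mathcal U(B)=R\oplus I(B),$$
where $I(B)$ is an ideal.

## 3. Combs give a tensor structure

In this section and the next, abbreviate $V\boxtimes W$ to $VW$. Operadic composition gives an evaluation map $\mathrm{ev}$ from every bracketing of $V_0,\dots,V_n$, in any order, to $P(V_0,\dots,V_n)$. Consider the condition
$$\mathrm{ev}\colon\bigoplus_{\pi\in S_n}V_{\pi1}\bigl(V_{\pi2}(\cdots(V_{\pi n}V_0))\bigr)\longrightarrow P(V_0,\dots,V_n)\quad\text{is bijective.}\tag{C$_n$}$$
We call the summands *combs*. Both sides preserve colimits in each variable, so it suffices to check the condition when all $V_i=R$. Conditions (C$_0$) and (C$_1$) always hold.

Let $c\colon VW\to WV$ be *minus* the isomorphism induced by the transposition in $S_2$. Thus $c^2=1$ and $\mathrm{ev}\circ c=-\mathrm{ev}$.

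**Lemma 3.1.** *If (C$_2$) holds, there is a natural isomorphism $a\colon(UV)W\to U(VW)$ such that*
$$\mathrm{ev}=\mathrm{ev}\circ a-\mathrm{ev}\circ a(c\boxtimes1)\quad\text{on }(UV)W.\tag{1}$$
*It satisfies the hexagon axiom $aca=(1\boxtimes c)\,a\,(c\boxtimes1)$.*

*Proof.* By (C$_2$), we have $P(U,V,W)=U(VW)\oplus V(UW)$. Let $a$ be the first component of the evaluation of $(UV)W$. Interchanging $U$ and $V$ shows that the second component is $-a(c\boxtimes1)$. This proves (1).

Let $T$ and $T'$ be the images of $(UV)W$ and $V(UW)$. They are also the images of $W(VU)$ and $V(WU)$. Condition (C$_2$) with $U$ in the last position gives $P(U,V,W)=T\oplus T'$, and shows that these evaluations are injective. Hence $(UV)W$ and $U(VW)$ both map isomorphically onto $P(U,V,W)/T'$. So $a$ is invertible.

Let $t\in(UV)W$, and compute modulo $T$. Applying (1) to $cat\in(VW)U$ gives
$$\mathrm{ev}(at)=-\mathrm{ev}(cat)\equiv-\mathrm{ev}(acat).$$
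Applying (1) to $t$ then gives
$$0\equiv\mathrm{ev}(t)\equiv-\mathrm{ev}(acat)+\mathrm{ev}\bigl((1\boxtimes c)a(c\boxtimes1)t\bigr).$$
Both arguments lie in $V(WU)$, which embeds in $P(U,V,W)/T$. This proves the hexagon. ∎

By naturality and the associativity of operadic composition, (1) may also be applied inside any larger bracketing.

**Proposition 3.2.** *If all (C$_n$) hold, then $(\boxtimes,a,c)$ is a tensor structure on $R$-modules, and $P$ is its operad of Lie algebras.*

*Proof.* Use (1) to expand $((UV)W)Z$ into combs ending in $Z$, in two ways. By (C$_3$), the two components in $U(V(WZ))$ agree.

Expanding first at the outermost bracket gives terms in $(UV)(WZ)$ and $W((UV)Z)$. The second contributes only combs beginning with $W$. So the component is
$$a_{U,V,WZ}\,a_{UV,W,Z}.$$

Expanding first inside $(UV)W$ gives terms in $(U(VW))Z$ and $(V(UW))Z$. The second contributes only combs in which $U$ and $W$ are adjacent. The first expands into $U((VW)Z)$ and $(VW)(UZ)$, and only the former contributes. So the component is
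$$(1\boxtimes a_{V,W,Z})\,a_{U,VW,Z}\,(a_{U,V,W}\boxtimes1).$$
This proves the pentagon.

Let $Q$ be the operad of Lie algebras for this tensor structure. It is generated by $R$ and $M$, and (1) gives a morphism $Q\to P$. Combs span $Q(n+1)$ by the usual argument. Antisymmetry puts a bracketing in the form $[t,t']$ with $x_0$ in $t'$. The Jacobi identity and induction on the length of $t$ reduce to the case where $t$ is a single variable. One then proceeds by induction with $t'$.

Thus the sum of the combs surjects onto $Q(n+1)$, and its composite with $Q(n+1)\to P(n+1)$ is bijective. Hence $Q\cong P$. ∎

## 4. Proof of Theorem A

**Proposition 4.1.** *Condition (RR) implies all (C$_n$).*

*Proof.* Let $\mathcal U'$ be the free product over $R$ of $n$ copies of $\mathcal U(F)$, and let $\phi\colon\mathcal U'\to\mathcal U(F_n)$ be the canonical map. By (RR),
$$\mathrm{Rep}(F_n,X)\cong\mathrm{Rep}(F,X)^n$$
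for every $R$-module $X$. So every $\mathcal U'$-module structure extends uniquely along $\phi$.

We claim that $\phi$ is bijective. Extending the regular module shows that it is injective. Next, let $f\colon X\to Y$ be $\mathcal U'$-linear. By uniqueness, the automorphism $(x,y)\mapsto(x,y+fx)$ preserves the extended structure on $X\oplus Y$. So $f$ is $\mathcal U(F_n)$-linear. Taking $f=\phi$ shows that the image of $\phi$ is a left ideal containing $1$. This proves the claim.

Put $I=I(F)$. The standard description of a free product of augmented $R$-rings gives
$$\mathcal U(F_n)=R\oplus\bigoplus I_{i_1}\otimes_R\dots\otimes_RI_{i_r}.$$
Here each $I_i$ is a copy of $I$, and the sum is over nonempty words with distinct adjacent letters. The cross effect is the sum over the words that contain every letter.

We determine the contractions.

- A summand whose word repeats a letter $i$ consists of contractions: replace one occurrence of $i$ by a new letter $i'$.
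- In a summand indexed by a permutation, tensors with a factor in $I_i^2$ are contractions: replace $i$ by the block $ii'$.
- Conversely, take a word containing all of $1,\dots,n,i'$, and fold $i'$ onto $i$. The result has a repeated letter unless the occurrences of $i$ and $i'$ form a single block. Such a block has length at least two, so its product lies in $I_i^2$.

By Lemma 2.3, therefore,
$$P(n+1)\cong\bigoplus_{\pi\in S_n}(I/I^2)^{\otimes_Rn}.$$
The case $n=1$ gives $M=I/I^2$. Multiplication in $\mathcal U(F_n)$ is substitution into the distinguished variable, and $R\boxtimes V=M\otimes_RV$. So this isomorphism is the map in (C$_n$) with all $V_i=R$. ∎

**Proposition 4.2.** *Condition (LACC) implies all (C$_n$).*

*Proof.* Put $K=B\flat F$. By (F2), $B\flat F_n$ is the coproduct of $n$ copies of $K$. This identification is compatible with killing and identifying variables, so $P_B(n)=L(K,\dots,K)$. In particular $\mathcal U(B)=K^{\rm ab}$. Lemma 2.2 gives, naturally in $B$,
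$$P_B(n)\cong P\bigl(R\oplus I(B),\dots,R\oplus I(B)\bigr).$$

Expand the right side as a direct sum, and apply $L_1$ at $B=F$.

- The summand with no factor $I(B)$ is constant, so it contributes zero.
- A summand with at least two such factors contributes zero. Each pure tensor is a contraction, obtained by using one copy of $B$ in one factor and a second copy in the others.
- In a summand with exactly one such factor, right exactness replaces $I(B)$ by $L_1I(F)=M=R\boxtimes R$.

By Lemma 2.3, the left side becomes $P(n+1)$. Hence substitution is an isomorphism
$$\bigoplus_{i=0}^{n-1}P(V_0,\dots,WV_i,\dots,V_{n-1})\longrightarrow P(V_0,\dots,V_{n-1},W).\tag{2}$$
We have proved this when all modules equal $R$, and the general case follows by preservation of colimits.

For $n=2$, this is (C$_2$) up to transpositions, with $W$ in the last position. So Lemma 3.1 applies.

Let $n\ge3$ and assume (C$_{n-1}$). Applying it to each summand of (2) decomposes the target into bracketings. Each is obtained from a comb in $V_0,\dots,V_{n-1}$ by replacing one $V_i$ with $WV_i$.

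Fix such a comb. Let $D_j$ be the result of making the replacement at its $j$th factor from the left. Let $C_j$ be the comb obtained by inserting $W$ just before that factor. Then $D_n=C_n$. For $j<n$, equation (1) factors the evaluation of $D_j$ through a map $D_j\to C_j\oplus C_{j+1}$ whose first component is induced by $a$.

The resulting map $\bigoplus_jD_j\to\bigoplus_jC_j$ is triangular with invertible diagonal, and it commutes with evaluation. Summing over all combs proves (C$_n$). ∎

Part 1 of Theorem A follows from Lemma 2.1 and Propositions 3.2, 4.1 and 4.2.

An operadic variety is the variety of algebras over its commutator operad. So, for part 2, it remains to show that every $\mathrm{Lie}(\mathcal A)$ satisfies (AR) and (LACC).

Adjoin a unit by putting $\mathcal A^+=\mathsf{Ab}\times\mathcal A$, with
$$(V_0,V_1)\otimes(W_0,W_1)=\bigl(V_0\otimes W_0,\ (V_0\otimes W_1)\oplus(V_1\otimes W_0)\oplus(V_1\boxtimes W_1)\bigr).$$
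This is a symmetric monoidal structure on a module category. It preserves colimits in each variable, so it is closed. By the theorems of [G1] and [GG] quoted in §1, $\mathrm{Lie}(\mathcal A^+)$ satisfies (AR) and (LACC). The representing object for actions on $X$ is its Lie algebra of derivations.

The full inclusion $\mathrm{Lie}(\mathcal A)\to\mathrm{Lie}(\mathcal A^+)$ has the right adjoint $(E_0,E_1)\mapsto E_1$. Its image is closed under pullbacks and split extensions. If $D$ represents actions on $X\in\mathrm{Lie}(\mathcal A)$ in the larger category, then $D_1$ represents them in the smaller one. Likewise, if $f_*$ is right adjoint to pullback along $f$ in the larger category, then $E\mapsto(f_*E)_1$ is right adjoint to it in the smaller one. This proves Theorem A. ∎

## 5. Tensor structures on vector spaces

Let $k$ be a field, and consider a tensor structure on $k$-vector spaces of the form $V\boxtimes W=V\otimes M\otimes W$. Every bracketing of $n$ spaces contains $n-1$ copies of $M$, which we number from left to right.

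By naturality, $a$ is given by an operator $\Phi\in GL(M\otimes M)$, and
$$c(v\otimes m\otimes w)=w\otimes s(m)\otimes v$$
for some $s\in GL(M)$. Let $\tau$ be the flip of $M\otimes M$. The pentagon and hexagon become
$$\Phi_{12}\Phi_{23}=\Phi_{23}\Phi_{13}\Phi_{12},\tag{3}$$
$$\Phi\,\tau\,(s\otimes1)\,\Phi=(1\otimes s)\,\Phi\,(s\otimes1).\tag{4}$$
The flip occurs because $c\colon U\boxtimes(V\boxtimes W)\to(V\boxtimes W)\boxtimes U$ exchanges the two copies of $M$.

The next lemma comes from the Hopf-algebraic theory of the pentagon equation, due to Baaj–Skandalis [BS], Davydov [Da] and Militaru [Mi]. We include a proof.

**Lemma 5.1.** *Suppose that $0<\dim M<\infty$ and that $\Phi\in GL(M\otimes M)$ satisfies (3). Then there is $e\neq0$ with $\Phi(e\otimes v)=e\otimes v$ for all $v\in M$.*

*Proof.* Write $\Phi=\sum_ih_i\otimes g_i$ with both families linearly independent. Let $H$ and $H'$ be their spans in $\operatorname{End}M$. Rewrite (3) in the two forms
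$$\Phi_{13}\Phi_{12}=\Phi_{23}^{-1}\Phi_{12}\Phi_{23},\qquad \Phi_{13}\Phi_{23}=\Phi_{21}\Phi_{13}\Phi_{21}^{-1}.\tag{5}$$
The first shows that $h_jh_i\in H$, and the second that $g_ig_j\in H'$. By Cayley–Hamilton, $1$ and $\Phi^{-1}$ are polynomials in $\Phi$ without constant term. So they lie in $H\otimes H'$, and $H$ and $H'$ are unital subalgebras.

Define an algebra homomorphism on $H$ by $\Delta(h)=\Phi_{21}(h\otimes1)\Phi_{21}^{-1}$. The second equation in (5) says
$$\sum_i\Delta(h_i)\otimes g_i=\sum_{i,j}h_i\otimes h_j\otimes g_ig_j.$$
Regard $(h_i)$ and $(g_i)$ as dual bases. Then $\Delta$ maps $H$ to $H\otimes H$ and is the transpose of the multiplication of $H'$. Hence it is coassociative, with counit $\varepsilon$ determined by $\sum_i\varepsilon(h_i)g_i=1$.

Applying $\varepsilon\otimes\mathrm{id}\otimes\mathrm{id}$ to the first equation in (5) gives $\sum_{i,j}\varepsilon(h_jh_i)\,g_i\otimes g_j=1\otimes1$. So $\varepsilon$ is multiplicative, and $H$ is a bialgebra.

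The map $f\mapsto\sum_if(h_i)\otimes g_i$ is an isomorphism from the convolution algebra $\operatorname{End}H$ onto $H\otimes H'$. It sends $\mathrm{id}_H$ to the invertible element $\Phi$. So $H$ has an antipode.

By Larson–Sweedler [LS], a finite-dimensional Hopf algebra has a nonzero left integral. That is, there is $0\ne\lambda\in H$ with $h\lambda=\varepsilon(h)\lambda$ for all $h$. Any nonzero $e$ in the image of $\lambda$ satisfies
$$\Phi(e\otimes v)=\sum_i\varepsilon(h_i)\,e\otimes g_iv=e\otimes v.\qquad∎$$

**Proposition 5.2.** *If $0<\dim M<\infty$ and (3) and (4) hold, then $\dim M=1$, $\Phi=1$ and $s=1$.*

*Proof.* Take $e$ from Lemma 5.1 and put $f=s^{-1}e$. The right side of (4) sends $f\otimes v$ to $e\otimes sv$, which equals $\Phi(e\otimes sv)$. Cancelling $\Phi\tau(s\otimes1)$ on the left gives
$$\Phi(f\otimes v)=v\otimes e\qquad\text{for all }v.$$
For $v=e$, this reads $\Phi(f\otimes e)=e\otimes e=\Phi(e\otimes e)$, so $f=e$. The displayed equation then becomes $e\otimes v=v\otimes e$ for all $v$. Hence $M=ke$, and $s$ and $\Phi$ are identities. ∎

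**Corollary 5.3.** *Let $\mathcal V$ be any linear variety over a field, with operations of arity at least $2$, finitely many of them binary. If $\mathcal V$ satisfies (AR), (RR) or (LACC), then either $P(n)=0$ for all $n\ge2$, or $P$ is the operad of $\mathsf{qLie}$.*

*Proof.* By §2, the operad $P$ is $k$-linear, $R$ is $k$ or $0$, and $\dim M<\infty$. If $M=0$, then (C$_n$) gives $P(n+1)=0$ for all $n\geq1$. Otherwise $R=k$, and Proposition 5.2 shows that the tensor structure of Theorem A is the usual one. ∎

**Remark.** Dotsenko and García-Martínez [DG] give another computer-assisted characterisation of Lie algebras, for one multiplication in characteristic zero. Their hypotheses are that subalgebras of free algebras are free and that squares of ideals are ideals. In [DG, §3] they show by hand that these hypotheses make the combs a basis. Propositions 3.2 and 5.2 therefore replace their computer calculation as well.

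## 6. Proof of Theorem B

### Reduction to quasi-Lie algebras

Suppose $\mathcal V$ satisfies one of the three conditions, and apply Corollary 5.3. Since $\mathcal V$ is homogeneous, $P(n)$ is the multilinear part of $F_n$. In the first case all operations vanish, and $\mathcal V$ is the variety of vector spaces.

In the second case every operation is a multilinear polynomial in a single bracket. After a term equivalence, $\mathcal V$ is a homogeneous subvariety of $\mathsf{qLie}$ with the same multilinear identities. We claim that $\mathsf{Lie}\subseteq\mathcal V$.

Let $f$ be a multihomogeneous identity of $\mathcal V$. Its complete linearisation holds in $\mathsf{qLie}$, so it vanishes in the free associative algebra under the commutator bracket. Complete linearisation is injective on each multihomogeneous component of the free associative algebra, in every characteristic. Indeed, distinct words give nonempty sums over disjoint sets of words. Thus $f$ vanishes in the free associative algebra, and hence in its free Lie subalgebra. This proves the claim.

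Vector spaces and $\mathsf{Lie}$ satisfy (AR) and (LACC) [BJK, G3]. So does $\mathsf{qLie}$, by Theorem A.

Every variety $\mathcal V$ between $\mathsf{Lie}$ and $\mathsf{qLie}$ satisfies (RR). Indeed, a quasi-Lie action of $B\in\mathcal V$ on an abelian $X$ is a homomorphism $B\to\mathfrak{gl}(X)$. Its semidirect product embeds in $B\times(\mathfrak{gl}(X)\ltimes X)$, which lies in $\mathcal V$.

This proves the statement about (RR), and the whole theorem in characteristic $\ne2$.

### Characteristic 2: necessity

Put $q(x)=[x,x]$. In a quasi-Lie algebra, $q$ is additive and $q(\lambda x)=\lambda^2q(x)$. Every derivation $d$ kills $q(x)$, since $d\,q(x)=2[dx,x]=0$. In particular, the elements $q(x)$ are central.

Thus the free Lie algebra is the quotient of the free quasi-Lie algebra by the span of the values of $q$. So $\mathcal V$ is defined inside $\mathsf{qLie}$ by identities of the form
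$$\sum_i\lambda_i\,q(w_i)=0,\qquad\lambda_i\neq0.\tag{6}$$
In each identity, the $w_i$ are monomials of one multidegree that are linearly independent in the free Lie algebra.

If $\mathcal V$ has such an identity with $w_i$ of degree $1$, then $\mathcal V=\mathsf{Lie}$. If the least degree that occurs is $2$, then $q([x,y])=0$ holds and implies all the other identities, so $\mathcal V=\mathsf{qLie}'$.

Otherwise $\mathcal V$ contains the subvariety $\mathcal N\subseteq\mathsf{qLie}$ defined by $q([[x,y],z])=0$. We show that (AR) or (LACC) then forces $\mathcal V=\mathsf{qLie}$.

For a vector space $Y$, let $\mathfrak h(Y)=Y\oplus S^2Y$, with $[y,y']=y\cdot y'\in S^2Y$ and with $S^2Y$ central. The Lie algebra $\mathfrak{gl}(Y)$ acts on it by derivations. If $d\in\mathfrak{gl}(Y)$ satisfies $d^2=0$, then
$$kd\ltimes\mathfrak h(Y)\in\mathcal N,\tag{7}$$
because all triple brackets lie in $S^2Y$, where $q$ vanishes.

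**Claim.** *Under either hypothesis, $\mathfrak{gl}(Y)\ltimes\mathfrak h(Y)\in\mathcal V$ for every $Y$.*

Let $Z=Y_1\oplus Y_2$ be the sum of two copies of $Y$.

*Assume (AR).* By (7), each square-zero $d\in\mathfrak{gl}(Z)$ gives an action of $kd$ on $\mathfrak h(Z)$ in $\mathcal V$. These actions extend to the coproduct of the algebras $kd$. Passing to a quotient gives $\mathfrak s\ltimes\mathfrak h(Z)\in\mathcal V$, where $\mathfrak s$ is the Lie algebra generated by the square-zero operators. In characteristic $2$,
$$\left[\begin{pmatrix}0&g\\0&0\end{pmatrix},\begin{pmatrix}0&0\\1&0\end{pmatrix}\right]=\begin{pmatrix}g&0\\0&g\end{pmatrix}.$$
So $\mathfrak s\ltimes\mathfrak h(Z)$ contains a copy of $\mathfrak{gl}(Y)\ltimes\mathfrak h(Y)$.

*Assume (LACC).* Let $d$ map $Y_1$ identically onto $Y_2$ and kill $Y_2$. Then $d^2$ also vanishes on $S^2Z$. Hence $J=S^2Y_1+d(S^2Y_1)$ is an ideal of $kd\ltimes\mathfrak h(Z)$. Let $A$ be the quotient. It lies in $\mathcal V$ by (7), it contains $\mathfrak h(Y_2)$, and it is generated by its abelian subalgebras $kd$ and $Y_1$.

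The Lie algebra $\mathfrak g=\mathfrak{gl}(Y)$ acts on $A$, diagonally on $Z$ and trivially on $d$. The points $\mathfrak g\ltimes kd$ and $\mathfrak g\ltimes Y_1$ are Lie algebras, so they lie in $\mathcal V$. By (F2), their coproduct as points in $\mathcal V$ is $\mathfrak g\ltimes(kd\amalg Y_1)$. The surjection $kd\amalg Y_1\to A$ is equivariant, since it is so on generators. Hence $\mathfrak g\ltimes A\in\mathcal V$. This proves the claim.

Now suppose that $\mathcal V$ satisfies an identity (6). Let $Y$ be the free associative algebra on its variables, and let $\ell_u$ denote left multiplication by $u$. The map $u\mapsto(\ell_u,u)$ is a homomorphism from the free Lie algebra to $\mathfrak{gl}(Y)\ltimes Y$, where $Y$ is regarded as abelian.

Substitute $(\ell_x,x)\in\mathfrak{gl}(Y)\ltimes\mathfrak h(Y)$ for each variable $x$. Then $w_i$ takes the value $(\ell_{w_i},w_i)$ modulo $S^2Y$. So the left side of (6) takes the value $\sum_i\lambda_i\,w_i\cdot w_i\in S^2Y$. This is nonzero because the $w_i$ are independent, which contradicts the claim. Hence $\mathcal V=\mathsf{qLie}$.

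### Characteristic 2: the variety $\mathsf{qLie}'$

Let $B,X\in\mathsf{qLie}'$. Since $q$ is additive, a quasi-Lie semidirect product $B\ltimes X$ lies in $\mathsf{qLie}'$ exactly when $q([b,x])=0$ for all $b\in B$ and $x\in X$. So $\mathrm{Act}(-,X)$ is represented by the Lie algebra
$$\{d\in\operatorname{Der}X: q\circ d=0\}.$$
This proves (AR).

Suppose $B$ acts on $X$ and $Y$ in $\mathsf{qLie}'$. Since $\mathsf{qLie}$ satisfies (LACC), $B$ acts on their quasi-Lie coproduct. Derivations kill the values of $q$, so the action descends to their coproduct $Z$ in $\mathsf{qLie}'$. We have
$$[B,Z]\subseteq[B,X]+[B,Y]+[Z,Z],$$
and $q$ vanishes on this space. So $B\ltimes Z\in\mathsf{qLie}'$. It is the coproduct of the two points, because equivariance can be checked on generators. By (F2), condition (LACC) holds. This proves Theorem B. ∎

The three varieties are distinct in characteristic $2$. Take the algebra with basis $h,e,z$ whose nonzero products of basis elements are $[h,e]=[e,h]=e$ and $[e,e]=z$. It lies in $\mathsf{qLie}$ but not in $\mathsf{qLie}'$. Its subalgebra spanned by $e,z$ lies in $\mathsf{qLie}'$ but not in $\mathsf{Lie}$.

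## 7. Proof of Theorem C

### Infinitely many multiplications

Let $\mathcal A$ be the category of graded vector spaces $V=\bigoplus_{r\in\mathbb Q_{>0}}V_r$ with an action of the multiplicative group $\mathbb Q_{>0}$ such that $gV_r=V_{gr}$. Give it the usual tensor product, in which degrees add and the action is diagonal.

The functor $V\mapsto V_1$ is an equivalence between $\mathcal A$ and vector spaces. It transports the tensor product to a tensor structure with
$$V\boxtimes W=\bigoplus_{t\in\mathbb Q\cap(0,1)}V\otimes W.$$
Its associator is a form of the familiar solution of the pentagon equation on the open interval; compare [KS].

A Lie algebra for this structure is a vector space with multiplications $[-,-]_t$, for $t\in\mathbb Q\cap(0,1)$, satisfying
$$[x,y]_t=-[y,x]_{1-t},$$
$$\bigl[[x,y]_{\frac{r}{r+s}},z\bigr]_{r+s}+\bigl[[y,z]_{\frac{s}{s+t}},x\bigr]_{s+t}+\bigl[[z,x]_{\frac{t}{t+r}},y\bigr]_{t+r}=0$$
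for all positive rationals with $r+s+t=1$. By Theorem A, this operadic variety satisfies (AR) and (LACC).

Its operations $[x,y]_t$ are linearly independent. So its free $2$-nilpotent algebra on two generators has an infinite chain of ideals. In the varieties listed in Theorem B, finitely generated $2$-nilpotent algebras are finite-dimensional. Finite generation, nilpotency and ideals are categorical notions, so the categories are not equivalent. This proves part 1.

### (LACC) without (RR)

Fix a prime $p$. Let $\mathcal C$ be the category of second countable pro-$p$ groups. It has finite limits and finite colimits. Let $\Gamma$ be the free pro-$p$ group on a sequence converging to $1$. It is projective, and every object of $\mathcal C$ is a quotient of it. See [RZ] for these facts.

**The variety.** Let $\mathcal W$ be the finitary variety whose $n$-ary terms are the continuous homomorphisms $\Gamma\to\Gamma^{\amalg n}$, with substitution given by composition. Each $G\in\mathcal C$ gives an algebra
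$$\widehat G=\operatorname{Hom}_{\mathcal C}(\Gamma,G),$$
the set of sequences in $G$ converging to $1$. By construction, $\widehat{\Gamma^{\amalg n}}$ is the free algebra on $n$ generators.

Termwise multiplication of sequences is natural in $G$, so it is a group operation of $\mathcal W$. There is exactly one constant. Thus $\mathcal W$ is a variety of Ω-groups.

**Lemma 7.1.** *The functor $G\mapsto\widehat G$ is fully faithful and preserves finite limits and finite coproducts. Its essential image consists of the finitely presented algebras of $\mathcal W$.*

*Proof.* The functor is representable, so it preserves finite limits. It preserves surjections because $\Gamma$ is projective.

Consider a reflexive pair $G'\rightrightarrows G$. The image of $G'$ in $G\times G$ is a closed subgroup containing the diagonal, so it is a congruence. It is the kernel pair of the coequaliser. The functor preserves images, kernel pairs and surjections, and therefore it preserves reflexive coequalisers.

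Every $G$ is a reflexive coequaliser of a pair $\Gamma\amalg\Gamma\rightrightarrows\Gamma$. To see this, choose surjections $\Gamma\to G$ and $\Gamma\to\Gamma\times_G\Gamma$, and adjoin the diagonal.

The map $\operatorname{Hom}(G,H)\to\operatorname{Hom}(\widehat G,\widehat H)$ is bijective for $G=\Gamma^{\amalg n}$, and coproducts of such objects are preserved. Both statements extend to all objects by taking reflexive coequalisers. Finally, the finitely presented algebras are exactly the reflexive coequalisers of finitely generated free algebras. ∎

**$\mathcal W$ satisfies (LACC).** Both sides of the comparison map in (F2) preserve filtered colimits in $(B,X,Y)$. So it suffices to treat finitely presented algebras. By Lemma 7.1, we may work in $\mathcal C$.

The point $B\amalg X\amalg Y$ is the coproduct of the points $B\amalg X$ and $B\amalg Y$. It therefore suffices to show that the kernel functors of $\mathcal C$ preserve binary coproducts.

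A point over $B$ in $\mathcal C$ amounts to an object of $\mathcal C$ with a continuous $B$-action. Let $K$ and $K'$ be two such objects. They are the inverse limits of their finite $B$-equivariant quotients $K_i$ and $K'_j$. Every continuous homomorphism from $K\amalg K'$ to a finite $p$-group factors through some $K_i\amalg K'_j$. Hence
$$K\amalg K'=\varprojlim\,(K_i\amalg K'_j).$$
On each term, $B$ acts through a finite quotient by continuous automorphisms. So the induced action on $K\amalg K'$ is continuous. Thus $B\ltimes(K\amalg K')$ belongs to $\mathcal C$. It is the coproduct of the two points, because equivariance can be checked on $K$ and $K'$.

**$\mathcal W$ fails (RR).** Let $X=\mathbb F_p^2$. Let $B_1$ and $B_2$ be the upper and lower unitriangular subgroups of $GL_2(\mathbb F_p)$. The finite $p$-groups $B_i\ltimes X$ give elements of $\mathrm{Rep}(\widehat{B_i},\widehat X)$. Put $B=B_1\amalg B_2$.

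If $\mathrm{Rep}(-,\widehat X)$ were representable, there would be a point $E$ over $\widehat B$, with kernel $\widehat X$, restricting to both of these elements.

The surjection $\widehat B\amalg\widehat X\to E$ has the same kernel as its restriction $\widehat B\flat\widehat X\to\widehat X$. By Lemma 7.1, this restriction comes from a morphism of $\mathcal C$, so its kernel is finitely presented, and in particular finitely generated. Hence $E$ is finitely presented, say $E=\widehat G$.

By Lemma 7.1 again, the pro-$p$ group $G$ is a split extension of $B$ by $X$ that restricts to the two given actions. Its conjugation action on $X$ has as image a $p$-subgroup of $GL_2(\mathbb F_p)$ containing $B_1$ and $B_2$. But these two groups generate $SL_2(\mathbb F_p)$, which has order $p(p^2-1)$. This is a contradiction.

So (RR) fails, and by Lemma 2.1 so does (AR). This proves Theorem C. ∎
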